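\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Homology of Deaconu--Renault groupoids]{Deaconu--Renault groupoids: contraction,\\ localisation, and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ample groupoid, groupoid homology, Deaconu--Renault groupoid, Koszul complex}
\subjclass[2020]{22A22, 37B05, 18G15}

\begin{document}

\begin{abstract}
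We give a short proof of the theorem of Farsi, Kumjian, Pask and Sims that the homology of
the Deaconu--Renault groupoid of $k$ commuting local homeomorphisms of a totally
disconnected space $X$ is computed by a Koszul complex. We show, with one explicit
contraction, that the chain complex of the skew product resolves a localisation of
$C_c(X,\Z)$, and we deduce the theorem by a change of rings. We use no groupoid
equivalences, AF groupoids or spectral sequences, and we need neither surjectivity of the
maps nor second countability of $X$. We also recover the formula for the homology of a
$k$-graph groupoid.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this note is to compute, directly from the definition, the homology of the
groupoid $\G(X,\sigma)$ of an action $\sigma$ of $\N^k$ by local homeomorphisms of a totally
disconnected locally compact Hausdorff space $X$. These Deaconu--Renault groupoids
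\cite{Deaconu,Renault} include the groupoids of shifts of finite type, of higher-rank graphs
\cite{KP}, and of $\Z^k$-actions on the Cantor set. Their homology, in the sense of Crainic
and Moerdijk \cite{CM} and Matui \cite{Matui12}, is therefore a basic test case for the
relationship with $K$-theory proposed in Matui's HK conjecture \cite{Matui16}.

For $X$ second countable and $\sigma$ surjective, Farsi, Kumjian, Pask and Sims proved in
\cite[Theorem~6.5]{FKPS} that
\[
H_*(\G(X,\sigma))\cong H_*\big(\Z^k,H_0(\G(X,\sigma)\times_c\Z^k)\big)\cong H_*(A^\sigma_*),
\]
where $c$ is the canonical cocycle and $A^\sigma_*=\bigwedge^*\Z^k\otimes C_c(X,\Z)$ is a
Koszul complex. Their proof has four stages. They replace the skew product by $c^{-1}(0)$,
using invariance of homology under groupoid equivalence \cite[Lemmas 4.3 and~6.1]{FKPS}.
They exhaust $c^{-1}(0)$ by elementary groupoids, compute the homology of each by
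constructing a continuous section of a map $\sigma^p$, and pass to the limit
\cite[Proposition~4.7, Theorem~4.10 and Lemma~6.2]{FKPS}. They apply Matui's spectral sequence
\cite[Theorem~3.8]{Matui12}. Finally, adapting work of Evans \cite{Evans}, they remove the
limit by a calculation in the exterior algebra \cite[Lemmas 6.3 and~6.4]{FKPS}.

Special cases have since been treated in other ways. For $k=1$, Steinberg \cite{Steinberg}
gives an elementary proof by realising the groupoid through a partial action of a free group
and constructing a resolution of length one over its groupoid algebra. His argument does not
need surjectivity, and it also allows clopen domains, which we do not consider. Li and Miller
\cite{LM} approach $k$-graph groupoids through discretisation and independent resolutions.
For the general statement, the only earlier proof known to us is that of \cite{FKPS}.

Section~\ref{sec:background} contains the definitions and the three textbook facts about
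$\Tor$ that we use. In Section~\ref{sec:DR} we prove the theorem, without the surjectivity
and countability hypotheses (Theorem~\ref{thm:main}). The simplification comes from treating
all the maps $\sigma^p$ at once. An individual $\sigma^p$ has no preferred section, but the
action map $(x,p)\mapsto\sigma^p(x)$ has one, namely $x\mapsto(x,0)$. The equivalence
relation defined by the action map is an open subgroupoid of the skew product, and every
chain can be translated into it. The section then gives a single homotopy identity, which
shows both that the higher homology of the skew product vanishes and that its $H_0$ is a
localisation of $C_c(X,\Z)$ (Lemma~\ref{lem:cone}). This takes the place of the first two
stages above. The theorem follows by computing one $\Tor$ group in two ways. In
Section~\ref{sec:kgraphs} we use the same localisation to recover the result of \cite{FKPS}
for $k$-graphs.

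Several of the ingredients are borrowed. Passing to the skew product is the strategy of
\cite{Matui12} and \cite{FKPS}, and its homology is studied as a module over the group ring in
\cite{HL,HMPS}. The Koszul complex in this form comes from \cite{Evans}. Our homotopy is the
usual cone that contracts the \v{C}ech complex of a map with a section. What we use instead
of Matui's spectral sequence is its degenerate case, the classical method of computing group
homology from an acyclic covering space \cite[Chapters I and~II]{Brown}. Our contribution is
the choice of the subgroupoid on which to form the cone, and the proof that results.

\section{Background}\label{sec:background}

Throughout, $0\in\N$, and unadorned tensor products are taken over $\Z$. We give $\Z^k$ the
coordinatewise order and denote its standard basis by $e_1,\dots,e_k$.

\subsection{Ample groupoids and their homology}

A local homeomorphism $\psi:Y\to Y'$ of totally disconnected locally compact Hausdorff
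spaces induces a homomorphism $\psi_*:C_c(Y,\Z)\to C_c(Y',\Z)$ by
$\psi_*f(y')=\sum_{\psi(y)=y'}f(y)$, and $(\psi\circ\phi)_*=\psi_*\phi_*$.

Let $\G$ be an ample Hausdorff groupoid, with unit space $\G^{(0)}$ and space of composable
$n$-tuples $\G^{(n)}$. The face maps $d_i:\G^{(n)}\to\G^{(n-1)}$ are the local
homeomorphisms given by $d_0=s$ and $d_1=r$ if $n=1$, and by
\[
d_i(g_1,\dots,g_n)=
\begin{cases}
(g_2,\dots,g_n)& i=0,\\
(g_1,\dots,g_ig_{i+1},\dots,g_n)& 0<i<n,\\
(g_1,\dots,g_{n-1})& i=n
\end{cases}
\]
if $n\ge2$. By definition \cite[Section~3.1]{Matui12}, $H_*(\G)$ is the homology of the
complex
\[
C_n(\G):=C_c(\G^{(n)},\Z),\qquad \partial_n:=\sum_{i=0}^n(-1)^i(d_i)_*\quad(n\ge1),
\qquad\partial_0:=0.
\]

\subsection{Deaconu--Renault groupoids and their skew products}

Let $\sigma$ be an action of $\N^k$ by local homeomorphisms on a totally disconnected
locally compact Hausdorff space $X$. For $p,q\in\N^k$ put
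\[
Z(p,q):=\{(x,p-q,y): x,y\in X,\ \sigma^p(x)=\sigma^q(y)\}.
\]
Then $Z(p,q)\subseteq Z(p+b,q+b)$ for all $b\in\N^k$. The Deaconu--Renault groupoid
$\G=\G(X,\sigma)$ is the union of the $Z(p,q)$, with unit space $X$ and operations
\[
r(x,m,y)=x,\qquad s(x,m,y)=y,\qquad (x,m,y)(y,m',z)=(x,m+m',z).
\]
It is an ample Hausdorff groupoid in its usual topology, in which each $Z(p,q)$ is open and
is topologised as a subspace of $X\times X$.

Let $c(x,m,y)=m$. The skew product $\tG:=\G\times_c\Z^k$ is the space $\G\times\Z^k$, with
unit space $X\times\Z^k$ and operations
\begin{gather*}
r(g,m)=(r(g),m),\qquad s(g,m)=(s(g),m+c(g)),\\
(g,m)(g',m+c(g))=(gg',m).
\end{gather*}
The group $\Z^k$ acts on $\tG$ by the automorphisms $\alpha_a(g,m)=(g,m+a)$.

\subsection{Homological algebra}

Let
\[
R:=\Z[t_1,\dots,t_k]\ \subseteq\ S:=\Z[t_1^{\pm1},\dots,t_k^{\pm1}],
\]
and write $t^a=t_1^{a_1}\cdots t_k^{a_k}$. Both rings act on $\Z$, with each $t_i$ acting
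as $1$. We identify $S$ with the group ring of $\Z^k$ by letting $t^a$ correspond to the
group element $-a$. Thus $H_n(\Z^k,L)=\Tor^S_n(\Z,L)$ for every $\Z^k$-module $L$.

For an $R$-module $N$, put $A_n(N):=\bigwedge^n\Z^k\otimes N$, and define
$\partial_n:A_n(N)\to A_{n-1}(N)$ by
\begin{equation}\label{eq:koszul}
\partial_n(e_{i_1}\wedge\dots\wedge e_{i_n}\otimes f)
=\sum_{j=1}^n(-1)^{j+1}e_{i_1}\wedge\dots\wedge\widehat{e}_{i_j}\wedge\dots\wedge e_{i_n}
\otimes(1-t_{i_j})f.
\end{equation}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] $\Tor$ can be computed from a flat resolution of either variable
\cite[Theorem~2.7.2 and Lemma~3.2.8]{Weibel}.
\item[(F2)] Torsion-free abelian groups are flat over $\Z$, and the localisation $S$ is flat
over $R$ \cite[Sections 3.1 and~3.2]{Weibel}.
\item[(F3)] The Koszul complex $A_*(R)$ of the regular sequence $1-t_1,\dots,1-t_k$ is a free
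resolution of the $R$-module $\Z$ \cite[Corollary~4.5.5]{Weibel}. Hence
$A_*(N)=A_*(R)\otimes_RN$ is a complex, with homology $\Tor^R_*(\Z,N)$.
\end{enumerate}

\section{Deaconu--Renault groupoids}\label{sec:DR}

In this section we compute the homology of the skew product and then deduce the main
theorem. We keep the notation $X$, $\sigma$, $\G$ and $\tG$ of
Section~\ref{sec:background}, and we make
\[
M:=C_c(X,\Z)
\]
an $R$-module by setting $t^pf:=\sigma^p_*f$ for $p\in\N^k$.

The action $\alpha$ makes $C_*(\tG)$ a complex of $S$-modules, with $t^a$ acting as
$(\alpha_{-a})_*$. A composable tuple in $\tG$ is specified by its image in $\G^{(n)}$ and
the $\Z^k$-coordinate of its first entry. So $\tG^{(n)}\cong\G^{(n)}\times\Z^k$, with
$\alpha$ translating the second factor. Writing $t^a\otimes f$ for the copy of
$f\in C_n(\G)$ supported on $\G^{(n)}\times\{-a\}$, we obtain in each degree an
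identification of $S$-modules
\begin{equation}\label{eq:induced}
C_n(\tG)=S\otimes C_n(\G).
\end{equation}
In particular, $C_0(\tG)=S\otimes M$.

\begin{lemma}\label{lem:cone}
We have $H_n(\tG)=0$ for $n\ge1$, and $H_0(\tG)=S\otimes_RM$ as $S$-modules.
\end{lemma}

\begin{proof}
Whenever $p,q\in\N^k$ and $\sigma^p(x)=\sigma^q(y)$, write
\[
[x,p;y,q]:=((x,p-q,y),-p)\in\tG.
\]
This element has range $(x,-p)$, source $(y,-q)$ and inverse $[y,q;x,p]$, and
$[x,p;y,q][y,q;z,l]=[x,p;z,l]$. So these elements form an open subgroupoid
\[
\E:=\bigcup_{p,q\in\N^k}Z(p,q)\times\{-p\}
\]
with unit space $X\times(-\N^k)$. Extension by zero makes $C_*(\E)$ a subcomplex of
$C_*(\tG)$.

If $a\ge m+p$, then with $b:=a-m-p$ we have
\[
\alpha_{-a}\big(Z(p,q)\times\{m\}\big)\subseteq Z(p+b,q+b)\times\{-(p+b)\}\subseteq\E.
\]
The entries of the tuples in the support of a chain form a compact subset of $\tG$, which is
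covered by finitely many of the open sets $Z(p,q)\times\{m\}$. Hence
\begin{equation}\label{eq:absorb}
\text{for each $\xi\in C_n(\tG)$ there is $a\in\N^k$ with $t^a\xi\in C_n(\E)$.}
\end{equation}

Now define $h:\E^{(n)}\to\E^{(n+1)}$, for $n=0$ and $n\ge1$ respectively, by
\[
h(x,-p):=[x,p;\sigma^p(x),0],\qquad
h(\gamma_1,\dots,\gamma_n):=\big(\gamma_1,\dots,\gamma_n,h(s(\gamma_n))\big).
\]
Each $h$ is a continuous section of the local homeomorphism $d_{n+1}$, and so is itself a
local homeomorphism. For $\gamma=[x,p;y,q]\in\E$ we have
\[
\gamma\,h(s(\gamma))=[x,p;\sigma^q(y),0]=[x,p;\sigma^p(x),0]=h(r(\gamma)).
\]
Let $n\ge1$. The last equation says that $d_nh=hd_n$ on $\E^{(n)}$, while $d_ih=hd_i$ for
$i<n$ and $d_{n+1}h=\id$ hold by definition. Taking the alternating sum gives
\begin{equation}\label{eq:cone}
\partial_{n+1}h_*\xi=h_*\partial_n\xi+(-1)^{n+1}\xi
\qquad\text{for $\xi\in C_n(\E)$, $n\ge1$.}
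\end{equation}
So every $n$-cycle in $C_n(\E)$ is a boundary. Since $t^a$ is an automorphism of the complex
$C_*(\tG)$, it follows from~\eqref{eq:absorb} that $H_n(\tG)=0$.

Finally, take $n=1$ in~\eqref{eq:cone} and apply $\partial_1$. This gives
$\partial_1\xi=-\partial_1h_*(\partial_1\xi)$ for $\xi\in C_1(\E)$, so
$\partial_1C_1(\E)=\partial_1h_*C_0(\E)$. By~\eqref{eq:absorb}, the $S$-submodule
$\im\partial_1$ of $S\otimes M$ is therefore generated by the elements
\[
\partial_1h_*(t^p\otimes f)=(s\circ h)_*(t^p\otimes f)-t^p\otimes f
=1\otimes t^pf-t^p\otimes f
\]
with $p\in\N^k$ and $f\in M$. These are the defining relations of $S\otimes_RM$.
\end{proof}

The second lemma is an instance of flat base change \cite[Proposition~3.2.9]{Weibel}. It
corresponds to \cite[Lemma~6.4]{FKPS}, where $S\otimes_RN$ appears as a direct limit.

\begin{lemma}\label{lem:base}
For every $R$-module $N$ we have $H_*(\Z^k,S\otimes_RN)\cong H_*(A_*(N))$, naturally in $N$.
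\end{lemma}

\begin{proof}
Let $P_*$ be a free resolution of $N$ over $R$. By (F2), $S\otimes_RP_*$ is a free
resolution of $S\otimes_RN$ over $S$. Since $\Z\otimes_S(S\otimes_RP_*)=\Z\otimes_RP_*$, we
obtain $\Tor^S_*(\Z,S\otimes_RN)\cong\Tor^R_*(\Z,N)$ from (F1). Now apply (F3).
\end{proof}

We now come to the main theorem. When $X$ is second countable and the $\sigma^p$ are
surjective, it is \cite[Theorem~6.5]{FKPS}.

\begin{theorem}\label{thm:main}
Let $\sigma$ be an action of $\N^k$ by local homeomorphisms on a totally disconnected
locally compact Hausdorff space $X$. Put $A^\sigma_n:=\bigwedge^n\Z^k\otimes C_c(X,\Z)$, with
boundary maps given by~\eqref{eq:koszul} for $t_i=\sigma^{e_i}_*$. Then $A^\sigma_*$ is a
complex, and for all $n\ge0$ there are canonical isomorphisms
\[
H_n(\G(X,\sigma))\cong H_n\big(\Z^k,H_0(\G(X,\sigma)\times_c\Z^k)\big)\cong H_n(A^\sigma_*).
\]
All three groups vanish for $n>k$.
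\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cone}, $C_*(\tG)$ is a resolution of the $S$-module $H_0(\tG)$. Each
$C_n(\G)$ is torsion-free, so $C_n(\tG)=S\otimes C_n(\G)$ is flat over $S$ by (F2). The
projection $\tG\to\G$ commutes with the face maps, so it induces a chain map. In the notation
of~\eqref{eq:induced} this map is $t^a\otimes f\mapsto f$, so it identifies the complex
$\Z\otimes_SC_*(\tG)$ with $C_*(\G)$. Hence (F1) gives
\[
H_n(\G)\cong\Tor^S_n(\Z,H_0(\tG))=H_n(\Z^k,H_0(\tG)).
\]
We have $A^\sigma_*=A_*(M)$, which is a complex by (F3), and $H_0(\tG)=S\otimes_RM$ by
Lemma~\ref{lem:cone}. So Lemma~\ref{lem:base} gives the second isomorphism. The last
assertion holds because $\bigwedge^n\Z^k=0$ for $n>k$.
\end{proof}

\begin{remark}
The reduction to $c^{-1}(0)$ in \cite[Lemma~6.1]{FKPS} requires $X\times\{0\}$ to meet every
orbit of $\tG$, and this can fail without surjectivity. For example, take $k=1$, $X=\N$ and
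$\sigma(x)=x+1$. The function $(x,m)\mapsto x-m$ is constant on orbits of $\tG$, so the orbit
of $(0,1)$ misses $X\times\{0\}$. Theorem~\ref{thm:main} still applies. Here $M\cong R$, so
it gives $H_0(\G)\cong\Z$ and $H_n(\G)=0$ for $n\ge1$, as expected for the full equivalence
relation on $\N$.
\end{remark}

\section{\texorpdfstring{$k$}{k}-graphs}\label{sec:kgraphs}

Lemma~\ref{lem:base} allows us to replace $C_c(X,\Z)$ in Theorem~\ref{thm:main} by any
$R$-module with the same localisation. We finish by applying this to $k$-graphs, for which
we use the notation of \cite{KP}.

Let $\Lambda$ be a row-finite $k$-graph with no sources. Its groupoid is
$\G_\Lambda=\G(\Lambda^\infty,\sigma)$, where $\sigma$ is the shift action on the
infinite-path space. The cylinder sets $Z(\lambda)$ are nonempty, compact and open, and form
a basis for the topology of $\Lambda^\infty$. We have
$Z(\lambda)=\bigsqcup_{\mu\in s(\lambda)\Lambda^p}Z(\lambda\mu)$ for each $p\in\N^k$, and
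$\sigma^{d(\lambda)}$ maps $Z(\lambda)$ bijectively onto $Z(s(\lambda))$; see
\cite[Section~2]{KP}. Make $\Z\Lambda^0$ an $R$-module by
\[
t^pv:=\sum_{\mu\in v\Lambda^p}s(\mu),
\]
so that $t_i$ acts by the transpose of the $i$th adjacency matrix. Then $A_*(\Z\Lambda^0)$ is
the complex of Evans \cite{Evans}.

\begin{corollary}[{\cite[Proposition~7.6]{FKPS}}]
Let $\Lambda$ be a row-finite $k$-graph with no sources. The map
$\iota:\Z\Lambda^0\to C_c(\Lambda^\infty,\Z)$ given by $\iota(v)=1_{Z(v)}$ induces an
isomorphism $H_*(A_*(\Z\Lambda^0))\cong H_*(A^\sigma_*)$. Hence
$H_*(\G_\Lambda)\cong H_*(A_*(\Z\Lambda^0))$.
\end{corollary}

\begin{proof}
We have $t^{d(\lambda)}1_{Z(\lambda)}=\iota(s(\lambda))$ for every $\lambda\in\Lambda$.
Summing over $\lambda\in v\Lambda^p$ shows that $\iota$ is $R$-linear. It is injective
because the $Z(v)$ are disjoint and nonempty, so $S\otimes_R\iota$ is injective by (F2).

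Every compact open subset of $\Lambda^\infty$ is a finite disjoint union of cylinder sets of
a common degree, so the $1_{Z(\lambda)}$ generate $C_c(\Lambda^\infty,\Z)$. Since
$1\otimes1_{Z(\lambda)}=t^{-d(\lambda)}\otimes\iota(s(\lambda))$ in
$S\otimes_RC_c(\Lambda^\infty,\Z)$, the map $S\otimes_R\iota$ is also surjective. Now apply
Lemma~\ref{lem:base} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
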